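\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\aPAV}{\ensuremath{\boldsymbol\alpha}\textup{-PAV}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Single-Peakedness and the Quadratic Barrier:\\
Limits of Domain Restrictions for Multi-Winner Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional Approval Voting (PAV) is NP-hard to evaluate, but becomes tractable
for single-peaked preferences, where its integer program is totally unimodular.
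A single-peaked profile over $m$ candidates contains only $O(m^2)$ different
approval ballots. We prove that this order of growth is the limit of
tractability. Take any domain that is closed under deleting and duplicating
voters and candidates, and under adding votes for a single candidate. If its
number of different ballots is not $O(m^2)$, then PAV is NP-hard on it.
Single-peakedness is also unavoidable at the limit: every tractable domain of
this kind either has $O(m^{2-\varepsilon})$ ballots for some $\varepsilon>0$, or
contains all profiles of interval ballots with a common centre. Our technique
applies to integer programming in general, which we show to be strongly NP-hard
on every submatrix-closed class of binary matrices with superquadratically many
different rows. Thus Heller's quadratic bound for totally unimodular matrices
holds, up to a constant factor, for every tractable class of this form.
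\end{abstract}

\section{Introduction}

Many multi-winner voting rules choose a committee by maximising the total
utility of the voters. A prominent example is \emph{Proportional Approval
Voting} (PAV), under which a voter who approves $\ell$ committee members has
utility $1+\frac12+\dots+\frac1\ell$. The rule has strong proportionality
guarantees (Aziz et al.\ 2017), but finding a winning committee is NP-hard
(Aziz et al.\ 2015).

A standard response to such hardness is to restrict the preferences that voters
may have. Betzler, Slinko, and Uhlmann (2013) showed that the
Chamberlin--Courant rule is easy for single-peaked preferences, and Elkind and
Lackner (2015) began the corresponding study of PAV. Peters (2018) proved that
PAV is solvable in polynomial time when all ballots are intervals of an axis, by
exhibiting a totally unimodular integer program. Peters and Lackner (2020)
extended this to intervals of a circle. More recently, Manurangsi and Sornat
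(2026) and Avramidis et al.\ (2026) settled the voter interval domain, and the
latter paper also covers elections in which both voters and candidates are
intervals of a line. In the other direction, PAV is NP-hard for Euclidean
preferences in the plane (Godziszewski et al.\ 2021) and for a tree-based
generalisation of interval elections (Avramidis et al.\ 2026).

These results treat one domain at a time. They leave open the question behind
the whole approach: how much freedom can we give the voters before PAV becomes
hard? In each of the tractable domains just listed, a profile over $m$
candidates contains $O(m^2)$ different ballots, out of a possible $2^m$. For
algorithms based on total unimodularity this is forced, since a totally
unimodular matrix with $m$ columns has at most $m^2+m+1$ different rows (Heller
1957). But that is a limitation of one method. It does not exclude a much larger
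domain which is tractable for some other reason.

In this paper, we show that the limitation belongs to the problem. Call a domain
\emph{rich} if it is closed under deleting and duplicating voters and
candidates, and if one can always add a voter who approves just one given
candidate. The single-peaked domain is rich. We prove that PAV is NP-hard on
\emph{every} rich domain whose number of ballots is not $O(m^2)$
(Theorem~\ref{thm:pav}). No geometric or other description of the domain is
assumed, and any unbounded factor above $m^2$ suffices. Hence, unless
$\mathrm P=\mathrm{NP}$, the single-peaked domain is a largest tractable rich
domain up to a constant factor. We also show that single-peakedness is present in
every domain that comes close to this size. A tractable rich domain either has
$O(m^{2-\varepsilon})$ ballots for some $\varepsilon>0$, or contains all
single-peaked profiles whose intervals share a common centre
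(Theorem~\ref{thm:centred}).

The barrier is not special to elections. We show that integer programming with
bounded variables is strongly NP-hard on every submatrix-closed class of binary
matrices with superquadratically many different rows (Theorem~\ref{thm:ip}).
Quadratic bounds in the style of Heller are known for matrices with bounded
subdeterminants (see Paat et al.\ 2022). Our result derives such a bound from
tractability alone.

Our technique is to look for four ballots $S$, $S+a$, $S+b$, $S+a+b$ that differ
only on two candidates. Comparing their utilities imposes a constraint on $a$
and $b$, provided that we can control the unknown common part $S$. We can do so
if $S$ can be chosen in many ways, and a counting argument shows that in a
superquadratic domain this happens for a large network of pairs. The argument
builds on the proof of the Sauer--Shelah lemma by links, on its ordered version
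(Anstee, R\'onyai, and Sali 2002), and on $\varepsilon$-nets (Haussler and Welzl
1987). The closest earlier work in method is that of Dreier et al.\ (2026), who
use sets differing in one element to prove that monadically dependent graph
classes have almost linearly many neighbourhoods. Their theorem concerns
first-order logic and the exponent one. It does not give hardness of
optimisation, as the single-peaked domain shows. Using Ramsey's theorem to make
subdivided patterns uniform is also familiar from that area (Dreier, M\"ahlmann,
and Toru\'nczyk 2024).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $S+a$ and $S-a$ for $S\cup\{a\}$ and
$S\setminus\{a\}$. For a vector $x$, we put $x(S)=\sum_{c\in S}x_c$.

\topic{Domains}
A \emph{profile} consists of a finite set of candidates and a list of subsets of
it, the \emph{ballots} of the voters. A \emph{domain} is a class of profiles
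closed under renaming and deleting voters and candidates. It is \emph{rich} if
it is also closed under the following operations:
\begin{enumerate}
\item duplicating a voter;
\item \emph{cloning} a candidate, that is, adding a new candidate with the same
supporters;
\item adding a \emph{bullet vote}, that is, a voter who approves exactly one
candidate, chosen arbitrarily.
\end{enumerate}
A profile is \emph{single-peaked} if the candidates can be ordered so that every
ballot is an interval. These profiles form a rich domain.

\topic{Proportional Approval Voting}
Given weights $1=\alpha_1>\alpha_2>\dots>0$, put
$\varphi(y)=\alpha_1+\dots+\alpha_y$. The \emph{score} of a committee $W$ is the
sum of $\varphi(|W\cap S|)$ over the ballots $S$. The problem \aPAV\ asks, given
a profile, a number $k$ and a rational threshold, whether some committee of size
$k$ has a score at least the threshold. Throughout, we fix rational weights such
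that $\alpha_\ell$ is computable in time polynomial in $\ell$, and
$1/(\alpha_\ell-\alpha_{\ell+1})$ is bounded by a polynomial in $\ell$. PAV is
the case $\alpha_\ell=1/\ell$. The problem is \emph{NP-hard on} a domain if an
NP-complete problem has a polynomial-time many-one reduction to it that only
outputs profiles from the domain.

\topic{Set Families}
Let $\cF$ be a family of subsets of a finite set $V$. Its \emph{trace} on
$U\subseteq V$ is $\cF|_U=\{S\cap U:S\in\cF\}$. Its \emph{VC-dimension} is the
largest size of a set $U$ with $\cF|_U=2^U$. By a \emph{class} $\cC$ we mean a
class of set families closed under renaming, subfamilies and traces. Its
\emph{growth} $g(m)$ is the largest size of a family in $\cC$ on at most $m$
elements. The sets of ballots of the profiles in a domain form a class, and we
apply our terms for classes to domains in this way. The same goes for the sets
of rows of the matrices in a submatrix-closed class of binary matrices.

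A \emph{matrix over} $\cC$ is an incidence matrix whose rows are members, and
whose columns are elements, of one family in $\cC$. Both may be repeated. We
identify a row with the set of columns in which it has a $1$.

We use Ramsey's theorem in its hypergraph, bipartite and product forms (see
Graham, Rothschild, and Spencer 1990), and the following results.

\begin{theorem}[Sauer 1972; Shelah 1972]\label{thm:sauer}
If $\cF$ has VC-dimension at most $d$, then $\bigl|\cF|_U\bigr|\le(|U|+1)^d$ for
all $U$.
\end{theorem}

\begin{theorem}\label{thm:extremal}
Fix $N$, a graph $H$, and an even number $r\ge2$. Let $H^{(r)}$ arise from $H$
by replacing each edge by a path with $r$ edges.
\begin{enumerate}
\item[(1)] An $n$-vertex graph with no subgraph $H^{(r)}$ has $O(n^{1+16/r})$
edges \textup{(Jiang and Seiver 2012)}.
\item[(2)] An $n$-vertex graph with no subgraph $K_{N,N}$ has $O(n^{2-1/N})$
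edges \textup{(K\H{o}v\'ari, S\'os, and Tur\'an 1954)}.
\end{enumerate}
\end{theorem}

\topic{Squares}
Let $a,b\in U\subseteq V$ be distinct. A \emph{square on $\{a,b\}$ in $U$} is a
set $S\subseteq U\setminus\{a,b\}$ such that
\[ S,\quad S+a,\quad S+b,\quad S+a+b \]
all belong to $\cF|_U$. Let $\Gamma_t(U)$ be the graph on $U$ in which $ab$ is
an edge if there are at least $t$ squares on $\{a,b\}$ in $U$. A class is
\emph{flexible} if there is $\eta>0$ such that, for every $t$, some family in
the class has a graph $\Gamma_t(U)$ containing a subgraph with $n\ge t$ vertices
and average degree at least $n^\eta$.

For example, if $\cF$ consists of intervals, then the only possible square on
$\{a,b\}$ is the set of elements strictly between $a$ and $b$. So $\Gamma_2(U)$
has no edges, and the single-peaked domain is not flexible. In contrast,
consider all sets
\[ \{a_1,\dots,a_i\}\cup\{b_1,\dots,b_j\}\cup\{c_1,\dots,c_\ell\},
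   \qquad 0\le i,j,\ell\le n. \]
Each pair $\{a_i,b_j\}$ carries $n+1$ squares, one for each value of $\ell$. A
class containing these families for all $n$ is flexible.

\section{Flexible Classes}

In this section, we show that every flexible class can express
\textsc{Independent Set}. It is convenient to use an intermediate problem. A
\emph{counting system} over $\cC$ consists of a matrix over $\cC$, positive
bounds $u_c$ for its columns, a number $1\le k\le\sum_cu_c$, a set $I$ of
columns, and a target $\kappa\ge0$. Each row $R$ comes with a set
$J_R\subseteq\{0,\dots,k\}$ of one or two consecutive integers. All numbers are
written in unary. A \emph{solution} is an integer vector $x$ with
\[ 0\le x\le u,\qquad \sum_cx_c=k,\qquad x(R)\in J_R\ \text{ for all rows }R,
   \qquad x(I)\ge\kappa. \]

Suppose that $S$ is a square on $\{a,b\}$. Requiring $x(S+a)$ and $x(S+b)$ to
equal the same constant forces $x_a=x_b$. Unfortunately, it also constrains
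$x(S)$, which may depend on all other variables. In the three-part example
above, we can repair this. If we give each constraint its own value of $\ell$,
then moving weight between $c_\ell$ and $c_{\ell+1}$ adjusts that constraint and
no other. The same repair is available whenever there are many squares to choose
from.

\begin{proposition}\label{prop:slack}
For every $M$ there is $t$ with the following property. Let
$\cG_1,\dots,\cG_M$ be families on a common ground set, each with at least $t$
members. Then there are sets $S_e\in\cG_e$ and elements $p_e\in S_e$ and
$q_e\notin S_e$, for $e\in[M]$, such that $S_f$ contains both or neither of
$p_e,q_e$ whenever $f\ne e$.
\end{proposition}

\begin{proof}
A family with $2^n$ members yields a sequence $(T_1,c_1),\dots,(T_n,c_n)$ of
members and elements such that $T_i$ and $T_j$ differ on $c_i$ whenever $i<j$.
To obtain it, choose an element $c_1$ on which the members disagree. This
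divides the family into two parts. Take $T_1$ from the smaller part, and
continue within the larger part. Subsequences inherit the stated property.

Take such a sequence for each $\cG_e$. For each ordered pair $e\ne f$ in turn,
apply the bipartite Ramsey theorem to the incidences between the elements of
sequence $e$ and the sets of sequence $f$. This gives subsequences in which all
these incidences are equal. If $t$ is large enough, each sequence still has
three terms at the end. Its three sets have different traces on its first two
elements, so one of them contains exactly one of these two elements. Call this
set $S_e$, and name the two elements $p_e$ and $q_e$ accordingly.
\end{proof}

Write $H_N=K_N^{(r)}$, with branch vertices $1,\dots,N$. We direct the path
between $i<j$ from $i$ to $j$. An \emph{$N$-template} is a binary matrix of the
following form. It has a column for each vertex of $H_N$, and two columns
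$p_e,q_e$ for each edge $e$. For each edge $e=ab$ it has four rows $S_e$,
$S_e+a$, $S_e+b$, $S_e+a+b$, where $a,b\notin S_e$. Finally, $p_e\in S_e$ and
$q_e\notin S_e$, while $S_f$ contains both or neither of $p_e,q_e$ for $f\ne e$.
The remaining entries are arbitrary.

\begin{proposition}\label{prop:template}
If $\cC$ is flexible, then for some even $r$ there is an algorithm that, given
$N\ge4$, outputs an $N$-template over $\cC$ in time polynomial in $N$.
\end{proposition}

\begin{proof}
Let $\eta$ witness flexibility, and fix an even $r>16/\eta$. We first show that
templates exist. Given $N$, Theorem~\ref{thm:extremal}(1) shows that for every
large $t$, some family in $\cC$ has a graph $\Gamma_t(U)$ containing a copy of
$H_N$. Let $\Sigma$ be the vertex set of this copy. For each of its edges $e$,
at least $t/2^{|\Sigma|}$ squares on $e$ have the same trace on $\Sigma$. These
squares have different traces on $U\setminus\Sigma$. For large $t$, we can apply
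Proposition~\ref{prop:slack} to these traces. We obtain a square $S_e$ and
elements $p_e,q_e\in U\setminus\Sigma$ for each edge $e$, and they define an
$N$-template over $\cC$.

Next we make the templates uniform. Each row and column belongs to one branch
vertex, or to the path between two branch vertices. Keeping only the rows and
columns that belong to a subset of $N'$ branch vertices and the paths between
them, and renumbering in order, gives an $N'$-template over $\cC$. Colour each
set of four branch vertices by the $4$-template that it induces. There are
finitely many colours. By Ramsey's theorem, for every $N\ge4$ there is an
$N$-template over $\cC$ in which all these sets have the same colour. One colour
occurs in this way for infinitely many $N$, and hence, by restriction, for all
$N\ge4$.

Each entry of a template involves at most four branch vertices. So this one
$4$-template determines the corresponding $N$-template for every $N$. The
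algorithm stores it as a finite table, and looks up each of the polynomially
many entries.
\end{proof}

Now let $(G,\kappa)$ be an instance of \textsc{Independent Set}, where $G$ has
vertex set $[N]$, at least one edge, and $N\ge4$. Let $H\subseteq H_N$ be the
subdivision of $G$. Write $\Sigma$ and $E$ for the vertex and edge sets of $H$,
and put $M=|\Sigma|$. From an $N$-template, keep the columns in $\Sigma$ and the
columns $p_e,q_e$ for $e\in E$. Add a column $w$ that copies one of the columns
$p_e$. Columns in $\Sigma$ have upper bound $1$, and all others have upper bound
$2M$. Put
\[ k=M(2|E|+1),\qquad I=[N],\qquad
   \beta_e=M\cdot\bigl|S_e\cap\{p_f,q_f:f\in E\}\bigr|. \]
For each edge $e=ab$ in $E$, we impose two constraints:
\begin{equation}\tag{IS}
\begin{array}{lll}
x(S_e+a)=\beta_e, & x(S_e+b)=\beta_e
 & \text{if $e$ is not last on its path,}\\[3pt]
x(S_e)=\beta_e, & x(S_e+a+b)\in\{\beta_e,\beta_e+1\}
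 & \text{if $e$ is last on its path.}
\end{array}
\end{equation}

\begin{proposition}\label{prop:is}
This counting system has a solution if and only if $G$ has an independent set of
size at least $\kappa$. The same holds if the constraint $\sum_cx_c=k$ is
omitted.
\end{proposition}

\begin{proof}
Suppose that $x$ satisfies the bounds and (IS). Subtracting the two constraints
of an edge $ab$ gives $x_a=x_b$ if it is not last on its path, and
$x_a+x_b\le1$ if it is last. Hence $x_i+x_j\le1$ for each edge $ij$ of $G$. So
$\{i\in[N]:x_i=1\}$ is an independent set of size $x(I)$.

Conversely, let $z\in\{0,1\}^{N}$ be the incidence vector of an independent set.
Extend $z$ by giving every inner vertex of the path from $i$ to $j$ the value
$z_i$. Put $z_w=M-z(\Sigma)$, and let $z$ be zero on all columns $p_e,q_e$. Then
$z$ is non-negative and its entries sum to $M$. Let $R_e$ be the first of the
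two rows listed for $e$ in (IS). Define $x$ to agree with $z$ on $\Sigma+w$, and
put
\[ x_{p_e}=M-z(R_e),\qquad x_{q_e}=M+z(R_e). \]
The bounds hold, and the entries of $x$ sum to $k$. The row $R_e$ contains $p_e$
but not $q_e$, and it contains both or neither column of every other pair. Each
pair has total value $2M$. Therefore
\[ x(R_e)=z(R_e)+\beta_e-z(R_e)=\beta_e. \]
The second constraint for $e=ab$ follows from $z_a=z_b$ or $z_a+z_b\le1$,
respectively.
\end{proof}

\section{Counting Ballots}

We now show that a class which is not flexible has at most quadratic growth.
Fix such a class $\cC$. It has two properties that we will use.
\begin{enumerate}
\item[(a)] Its families have VC-dimension at most some constant $d\ge1$.
Otherwise $\cC$ contains the power set of an $n$-set for every $n$, in which
every pair carries $2^{n-2}$ squares, and so $\cC$ is flexible.
\item[(b)] For every $\eta>0$ there is $t$ such that the following holds for all
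large $m$. For any family in $\cC$ on $m$ elements, every subgraph of every
$\Gamma_t(U)$ has average degree less than $m^\eta$. For subgraphs with at least
$t$ vertices this is the negation of flexibility, and for smaller ones it holds
once $m^\eta\ge t$.
\end{enumerate}

Let $\cF\in\cC$ have ground set $V$ with $|V|=m$. The \emph{link} of $a\in V$ is
\[ \cL_a=\{S\subseteq V-a: S\in\cF\text{ and }S+a\in\cF\}. \]
Suppose that the growth of $\cC$ is not $O(m^\delta)$, where $1\le\delta\le2$.
Given $K\ge2$, choose $\cF\in\cC$ with $|\cF|>Km^\delta$ and with $m\ge1$ as
small as possible. Then $2^m>K$, so we can make $m$ as large as we like by
increasing $K$. By minimality, every $a\in V$ satisfies
\begin{equation}\label{eq:link}
|\cL_a|=|\cF|-\bigl|\cF|_{V-a}\bigr|>K\bigl(m^\delta-(m-1)^\delta\bigr)
\ge Km^{\delta-1}.
\end{equation}

To find squares, we reveal the sets of a link one element at a time. Fix a
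linear order on $V$. Let $W\subseteq V-a$ and $p\in V\setminus(W+a)$. Let $B$
consist of $W$ and all predecessors of $p$ other than $a$. A \emph{$W$-split} of
$(a,p)$ is a set $T\subseteq B$ such that both $T$ and $T+p$ belong to
$\cL_a|_{B+p}$. Write $s_W(a,p)$ for the number of $W$-splits, and put
\[ X_a^t=\{p\in V-a: s_\emptyset(a,p)\ge t\}. \]

\begin{proposition}\label{prop:splits}
Splits have the following properties.
\begin{enumerate}
\item[(1)] $\sum_{p\notin W+a}s_W(a,p)=|\cL_a|-\bigl|\cL_a|_W\bigr|$.
\item[(2)] Let $Z\subseteq V\setminus\{a,p\}$. If the $(W\cup Z)$-splits of
$(a,p)$ have $z$ different traces on $Z$, then
$s_{W\cup Z}(a,p)\le z\cdot s_W(a,p)$. Moreover, $z\le(|Z|+1)^d$.
\item[(3)] If every $\Gamma_t(U)$ has average degree at most $\Delta$, then
$\mathbb E\,|X_a^t|\le\Delta(1+\ln m)$, where the order and the element $a$ are
chosen independently and uniformly at random.
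\end{enumerate}
\end{proposition}

\begin{proof}
For (1), start with $W$ and add the other elements of $V-a$ in order. Adding $p$
increases the number of traces of $\cL_a$ by $s_W(a,p)$.

For (2), a $(W\cup Z)$-split restricts to a $W$-split, and it is determined by
this restriction and its trace on $Z$. The bound on $z$ follows from
Theorem~\ref{thm:sauer}.

For (3), fix $j\in[m-1]$. Let $p$ be the $j$th element of $V-a$, and let $U$
consist of $a$ and the first $j$ elements of $V-a$. Every $\emptyset$-split of
$(a,p)$ is a square on $\{a,p\}$ in $U$. So $p\in X_a^t$ implies that $ap$ is an
edge of $\Gamma_t(U)$. Conditional on $U$, the pair $(a,p)$ is a uniformly
random ordered pair of distinct elements of $U$. As $|U|=j+1$, it is an edge
with probability at most $\Delta/j$. Now sum over $j$.
\end{proof}

By (3), only a few elements $p$ have many splits. By (1) and \eqref{eq:link},
these few must account for most of the link. The idea of the next proof is to
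reveal them first. This moves their splits to many other elements, and so
produces many pairs with many squares. The difficulty is that the few elements
depend on $a$, whereas we need all squares to lie in a single set $U$. We
therefore treat separately those elements that serve many different $a$.

\begin{proposition}\label{prop:quadratic}
A class that is not flexible has growth $O(m^2)$.
\end{proposition}

\begin{proof}
Take $t$ from (b) for $\eta=1/(50d^2)$. Suppose that the growth is not $O(m^2)$,
and choose $\cF$ as in \eqref{eq:link} with $\delta=2$ and $K>3t^3+1$. We take
$K$ so large that $m$ is large in terms of $d$ and $t$. Put
\[ h=m^{2\eta}=m^{1/(25d^2)},\qquad L=(2d+2)\ln(m+1), \]
and write $X_a=X_a^t$. We will contradict (b).

\medskip\noindent\emph{Step 1: choosing the order.}
We claim that some order of $V$ has both of the following properties.
\begin{enumerate}
\item[(i)] $\sum_a|X_a|\le2m^{1+\eta}(1+\ln m)$.
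\item[(ii)] For each $j\in[m]$, any two members of $\cF$ that agree on the first
$j$ elements differ on at most $Lm/j$ elements.
\end{enumerate}
A random order satisfies (i) with probability at least $\frac12$, by (b),
Proposition~\ref{prop:splits}(3) and Markov's inequality. Two sets that differ
on more than $Lm/j$ elements agree on the first $j$ elements with probability at
most $e^{-L}$. There are at most $(m+1)^{2d}$ pairs of members and $m$ values of
$j$, so (ii) fails with probability less than $1/(m+1)$. This proves the claim.
Fix such an order.

Let $A_0=\{a:|X_a|+1\le h\}$. By (i), $|A_0|=m-o(m)$. Let $F$ be the set of
elements that lie in $X_a$ for more than $m/h^{3d}$ different $a\in A_0$. Then
$|F|\le(h-1)h^{3d}$, and so $|F|+1\le h^{4d}$. Put $A=A_0\setminus F$, so that
$|A|\ge m/2$. For $a\in A$, put
\[ Y_a=X_a\setminus F,\qquad P_a=V\setminus(F\cup X_a\cup\{a\}). \]

\medskip\noindent\emph{Step 2: finding many pairs.}
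Fix $a\in A$. For $p\in P_a$, let $y(p)$ be the number of different traces on
$Y_a$ of the $Y_a$-splits of $(a,p)$. Let $f(p)$ be the number of different
traces on $F$ of its $(Y_a\cup F)$-splits. Since $p\notin X_a$, two applications
of Proposition~\ref{prop:splits}(2) give
\[ s_{Y_a\cup F}(a,p)\le t\,y(p)f(p),\qquad y(p)\le h^d,\qquad
   f(p)\le h^{4d^2}. \]
The link has at most $(2h^{4d})^d\le m$ traces on $Y_a\cup F$. By
Proposition~\ref{prop:splits}(1) and \eqref{eq:link},
\begin{equation}\label{eq:mass}
\sum_{p\in P_a}t\,y(p)f(p)\ge(K-1)m.
\end{equation}
Say that $(a,p)$ has \emph{type I} if $y(p)\ge t$, and \emph{type II} if
$f(p)\ge t$. A term in \eqref{eq:mass} is at most $t^3$ if it has neither type,
at most $t^2h^d$ if it has type I only, and at most $th^{5d^2}$ if it has type
II. Since $K-1>t^3+t^2+t$, there must be at least $m/h^d$ pairs $(a,p)$ of type
I, or at least $m/h^{5d^2}$ of type II.

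The same alternative holds for at least $m/4$ elements $a\in A$. Fix this type,
and define parameters as follows:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{type I:} & \rho=h^{-d}, & Z_a=Y_a, & \mu=3m/h^{3d};\\[3pt]
\text{type II:} & \rho=h^{-5d^2}=m^{-1/5}, & Z_a=F, & \mu=2.
\end{array}
\]
Call a pair $(a,p)$ of this type \emph{eligible} if $p$ is not among the first
$j=\lfloor\rho m/2\rfloor$ elements of $V$. There are at least $\rho m^2/8$
eligible pairs.

For each eligible pair, choose $t$ splits that witness its type, so that they
have different traces on $Z_a$. For each chosen split $T$, choose members
$S,S'\in\cL_a$ whose traces are $T$ and $T+p$. The sets $S$ and $S'$ agree on
$Z_a+a$ and on all predecessors of $p$. By (ii), they differ on at most
$Lm/j\le3L/\rho$ elements. Let $D(a,p)$ be the union of the $t$ symmetric
differences, with $p$ removed. Then
\[ |D(a,p)|\le3tL/\rho,\qquad D(a,p)\cap(Z_a\cup\{a,p\})=\emptyset. \]
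If a set $U$ contains $Z_a\cup\{a,p\}$ and avoids $D(a,p)$, then the $t$ sets
$S\cap U$ are different squares on $\{a,p\}$ in $U$. In that case, $ap$ is an
edge of $\Gamma_t(U)$.

\medskip\noindent\emph{Step 3: choosing a common set $U$.}
Put $\pi=\rho/(6tL\mu)$. Form $A'\subseteq A$ and $V'\subseteq V$ by including
each element with probability $\pi$, with all choices independent. Let
\[ U=A'\cup V'\cup\bigcup_{a\in A'}Z_a. \]
Consider an eligible pair $(a,p)$, and condition on $a\in A'$ and $p\in V'$. We
claim that each $x\in D(a,p)$ lies in $U$ with probability at most $\mu\pi$. It
lies in $A'\cup V'$ with probability at most $2\pi$. For type II, it lies in no
set $Z_{a'}$. For type I, it does not lie in $Z_a$, and by the definition of $F$
it lies in at most $m/h^{3d}$ sets $Z_{a'}$. As $m/h^{3d}\ge1$, the claim
follows. Hence $U$ avoids $D(a,p)$ with conditional probability at least
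$\frac12$.

Each edge arises from at most two eligible pairs. So the subgraph of
$\Gamma_t(U)$ induced by $A'\cup V'$ has at least $\pi^2\rho m^2/32$ edges in
expectation, and at most $2\pi m$ vertices in expectation. For some outcome, it
is therefore non-empty and has average degree at least
\[ \frac{\pi\rho m}{32}=\frac{\rho^2m}{192\,tL\mu}. \]
This equals $h^d/(576\,tL)$ for type I, and $m^{3/5}/(384\,tL)$ for type II.
Both exceed $m^\eta=\sqrt h$ when $m$ is large, contradicting (b).
\end{proof}

Combining the last two sections gives our result for integer programs.

\begin{theorem}\label{thm:ip}
Let $\mathcal A$ be a class of binary matrices closed under taking submatrices
and permuting rows and columns. Suppose that the maximum number of different
rows of an $m$-column matrix in $\mathcal A$ is not $O(m^2)$. Then
\[ \max\{c^Tx: b\le Ax\le b',\ 0\le x\le u,\ x\text{ integral}\},
   \qquad A\in\mathcal A, \]
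is strongly NP-hard, even for binary objective vectors $c$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:quadratic}, the class is flexible. Use
Propositions~\ref{prop:template} and~\ref{prop:is}, omit the constraint
$\sum_cx_c=k$, and maximise $x(I)$. All numbers are polynomially bounded.

It remains to remove repeated rows and columns, so that the matrix belongs to
$\mathcal A$. Retain all rows of the template, giving vacuous bounds to those
not used in (IS). For $a\in I$ and an edge $e$ at $a$, the rows $S_e$ and
$S_e+a$ differ only in column $a$. So no column in $I$ equals another column.
Merge equal columns by adding their upper bounds, and merge equal rows by
intersecting their ranges. This changes neither feasibility nor the optimum
value.
\end{proof}

\section{Proportional Approval Voting}

To pass from counting systems to elections, we need voters to enforce
constraints. A voter always prefers more approved committee members, and so
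cannot enforce an upper bound alone. However, the function $\varphi$ is strictly
concave. After subtracting a suitable linear function, it has its maximum
wherever we wish. For example, under PAV the function $\varphi(y)-y/3$ is
maximised exactly at $y=2$ and $y=3$. Since the committee size is fixed, bullet
votes allow us to carry out this subtraction.

\begin{proposition}\label{prop:encode}
For every rich domain $\cD$, deciding whether a counting system over $\cD$ has a
solution reduces in polynomial time to \aPAV\ on $\cD$.
\end{proposition}

\begin{proof}
Put $\alpha_0=2$ and
$\gamma=\frac12\min_{0\le\ell\le k}(\alpha_\ell-\alpha_{\ell+1})$. For each row
$R$, define
\[ \sigma_R=\begin{cases}
(\alpha_\beta+\alpha_{\beta+1})/2 & \text{if }J_R=\{\beta\},\\
\alpha_{\beta+1} & \text{if }J_R=\{\beta,\beta+1\},
\end{cases}
\qquad \psi_R(y)=\varphi(y)-\sigma_Ry. \]
The increments of $\psi_R$ are $\psi_R(y)-\psi_R(y-1)=\alpha_y-\sigma_R$. Hence
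$\psi_R$ attains its maximum $\psi_R^*$ on $\{0,\dots,k\}$ exactly on $J_R$, and
is at most $\psi_R^*-\gamma$ elsewhere. Let $\Lambda$ be twice the number of
rows, let $\lambda_c=\sum_{R\ni c}\sigma_R\le\Lambda$, and let
$\nu=\lceil k(k+1)/\gamma\rceil$.

Replace each column $c$ by $u_c$ clones, and each row by $\nu$ voters who
approve the clones of its columns. For each clone of $c$, add
$\lceil\nu(\Lambda-\lambda_c)\rceil$ bullet votes, and add $k$ more if $c\in I$.
The resulting profile lies in $\cD$ by richness, and it can be constructed in
polynomial time.

A committee of size $k$ that contains $x_c$ clones of each column $c$ has score
\[ \nu\sum_R\psi_R(x(R))+\nu\Lambda k+k\,x(I)+\xi,\qquad 0\le\xi<k, \]
where $\xi$ comes from rounding. Take the threshold
$\nu\sum_R\psi_R^*+\nu\Lambda k+k\kappa$. Every solution of the system reaches
it. If some $x(R)\notin J_R$, the first term loses at least
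$\nu\gamma\ge k^2+k$, whereas $k\,x(I)+\xi<k^2+k$. So the threshold is missed.
If all row constraints hold but $x(I)<\kappa$, it is missed because $\xi<k$.
\end{proof}

Propositions~\ref{prop:template}, \ref{prop:is} and~\ref{prop:encode} show that
\aPAV\ is NP-hard on every flexible rich domain. With
Proposition~\ref{prop:quadratic}, this gives our main result.

\begin{theorem}\label{thm:pav}
If the growth of a rich domain is not $O(m^2)$, then \aPAV\ is NP-hard on it.
\end{theorem}

The exponent is optimal: the single-peaked domain has growth $\binom{m+1}2+1$,
and \aPAV\ is solvable in polynomial time on it (Peters 2018).

\section{Domains of Quadratic Growth}

We now ask which tractable domains reach the barrier. Call a profile
\emph{centred} if its candidates can be named $a_1,\dots,a_s,b_1,\dots,b_{s'}$
so that every ballot has the form
\[ \{a_1,\dots,a_i\}\cup\{b_1,\dots,b_j\},\qquad i,j\ge0. \]
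Such a profile is single-peaked on the axis $a_s,\dots,a_1,b_1,\dots,b_{s'}$,
with all intervals extending from a common centre. Centred profiles can have
$\Omega(m^2)$ different ballots.

On an ordered set $B$, consider three \emph{basic} families. The \emph{singleton
family} consists of $\emptyset$ and all singletons. The \emph{co-singleton
family} consists of their complements. The \emph{prefix family} consists of all
initial segments, including $\emptyset$ and $B$. The \emph{product} of two
families on disjoint sets consists of all unions of a member of the first with a
member of the second. Thus, centred profiles are those whose ballots come from a
product of two prefix families.

\begin{proposition}\label{prop:product}
Suppose that $\cC$ is not flexible, and that its growth is not
$O(m^{2-\varepsilon})$ for any $\varepsilon>0$. Then there are two kinds of
basic family, possibly equal, such that $\cC$ contains their products on ground
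sets of all sizes.
\end{proposition}

\begin{proof}
We first show that for every $N$, some family in $\cC$ has a graph $\Gamma_1(U)$
containing $K_{N,N}$. Suppose not. Put $\varepsilon=1/(3N)$ and
$\eta=\varepsilon/d$, and take $t$ from property (b). Choose $\cF$ as in
\eqref{eq:link}, with $\delta=2-\varepsilon$ and $m$ large. By
Theorem~\ref{thm:extremal}(2), every $\Gamma_1(U)$ has average degree
$O(m^{1-3\varepsilon})$. Apply Proposition~\ref{prop:splits}(3) and Markov's
inequality to both thresholds $t$ and $1$. We obtain an order and an element $a$
with
\[ |X_a^t|=O(m^\eta\log m),\qquad |X_a^1|=O(m^{1-3\varepsilon}\log m). \]
Let $W=X_a^t$. An element $p\notin W+a$ has $s_\emptyset(a,p)<t$, and has
$s_\emptyset(a,p)=0$ unless $p\in X_a^1$. Parts (1) and (2) of
Proposition~\ref{prop:splits} now give
\[ |\cL_a|\le(|W|+1)^d\,\bigl(1+t|X_a^1|\bigr)
   =O\bigl(m^{1-2\varepsilon}\log^{d+1}m\bigr). \]
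For large $m$, this contradicts \eqref{eq:link}.

So we have arbitrarily large disjoint sets $\{a_1,\dots,a_N\}$ and
$\{b_1,\dots,b_N\}$, with a square $S_{ij}$ on each pair $\{a_i,b_j\}$. By the
product Ramsey theorem, we can pass to large subsets on which two conditions
hold. For $i'\ne i$, whether $a_{i'}\in S_{ij}$ depends only on whether $i'<i$.
For $j'\ne j$, whether $b_{j'}\in S_{ij}$ depends only on whether $j'<j$. Thus,
among the elements $a_{i'}$ with $i'\ne i$, the set $S_{ij}$ contains none, all,
the earlier ones, or the later ones. The same holds on the other side. We may
add $a_i$ and $b_j$ to $S_{ij}$ independently. Reversing orders where necessary,
we obtain a product of two basic families.

One pair of kinds occurs for arbitrarily large ground sets. By taking traces, it
occurs for all sizes.
\end{proof}

All of these products but one lead to hardness. Here the fixed committee size is
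essential.

\begin{proposition}\label{prop:clique}
Suppose that a rich domain $\cD$ contains the products of all sizes of two kinds
of basic family, which are not both prefix families. Then \aPAV\ is NP-hard on
$\cD$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:encode}, it suffices to reduce \textsc{Clique} to
counting systems. We may assume that the first factor is not a prefix family. If
the entries of $x$ sum to $k$, then a constraint $x(R)\in J$ is equivalent to
requiring that the complement of $R$ has value in $k-J$. Complementation
exchanges singleton and co-singleton families, and reverses prefix families. So
we may assume that the first factor is a singleton family.

Let $G$ have vertex set $[N]$ and edge set $E$. We ask for a clique of size $s$,
where $4\le s<N$ and $|E|\ge\binom s2$. Put $k_0=|E|-\binom s2$. The first
factor has ground set $A=\{a_e:e\in E\}$, and the second has a ground set $B$
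specified below. All upper bounds are $1$. For each vertex $v$ we will choose a
member $B_v$ of the second factor and a number $\beta_v$. Write
\[ y_v=x(B_v)-\beta_v,\qquad z_e=1-x_{a_e}. \]
We impose the constraints
\[ x(B_v)\in\{\beta_v,\beta_v+1\},\qquad
   x(B_v+a_e)\in\{\beta_v+1,\beta_v+2\}\quad\text{for }v\in e, \]
discarding any allowed value above $k$. They say that $y_v\in\{0,1\}$ and
$z_e\le y_v$. So $y$ selects a set of vertices, and $z$ selects some edges inside
this set. Write $|y|$ and $|z|$ for the numbers selected.

\emph{Singleton family.} Take $B=\{b_1,\dots,b_N\}$, $B_v=\{b_v\}$, $\beta_v=0$
and $k=k_0+s$, with target $x(A)\ge k_0$. The total and the target say that
$|z|-|y|=\binom s2-s$ and $|y|\le s$. Since $|z|\le\binom{|y|}2$ and $s\ge4$,
this is equivalent to $|y|=s$ and $|z|=\binom s2$.

\emph{Co-singleton family.} Take $B=\{b_1,\dots,b_N\}$, $B_v=B-b_v$,
$\beta_v=N-s-1$ and $k=k_0+N-s$, with target zero. Add the constraint
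$x(B)=N-s$. Then $y_v=1-x_{b_v}$, and the new constraint and the total say that
$|y|=s$ and $|z|=\binom s2$.

\emph{Prefix family.} Take $B=\{b_1,\dots,b_{2N}\}$,
$B_v=\{b_1,\dots,b_{2v-1}\}$, $\beta_v=v-1$ and $k=k_0+N$. Add the constraints
$x(\{b_1,\dots,b_{2v}\})=v$ for $v\in[N]$. They say that
$x_{b_{2v-1}}+x_{b_{2v}}=1$, and then $y_v=x_{b_{2v-1}}$. The total says that
$|z|=\binom s2$. We use the target $x(\{b_2,b_4,\dots,b_{2N}\})\ge N-s$, which
says that $|y|\le s$.

In each case, the solutions correspond exactly to the cliques of size $s$.
\end{proof}

\begin{theorem}\label{thm:centred}
For every rich domain $\cD$, at least one of the following holds.
\begin{enumerate}
\item[(1)] \aPAV\ is NP-hard on $\cD$.
\item[(2)] $\cD$ has growth $O(m^{2-\varepsilon})$ for some $\varepsilon>0$.
\item[(3)] $\cD$ has growth $\Theta(m^2)$ and contains every centred
single-peaked profile.
\end{enumerate}
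\end{theorem}

\begin{proof}
Suppose that (1) and (2) fail. Then $\cD$ is not flexible, so its growth is
$O(m^2)$. By Propositions~\ref{prop:product} and~\ref{prop:clique}, it contains
all products of two prefix families. By deleting and duplicating voters, it
contains every centred profile. In particular, its growth is $\Omega(m^2)$.
\end{proof}

\section{Some Extensions}

\topic{Particular Domains.}
Theorem~\ref{thm:pav} replaces the design of a reduction by a count. For
example, discs in the plane cut out $\Theta(m^3)$ subsets of $m$ points in
general position. The resulting domain is rich, since clones can be placed very
close together. So PAV is hard for planar Euclidean elections, as Godziszewski
et al.\ (2021) showed by a direct construction. The theorem equally covers
domains with no geometric description, and growth rates such as $m^2\log\log m$.

\topic{Rankings.}
Consider a class of ranking profiles closed under deleting voters and candidates
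and under duplicating voters. Suppose that any candidate can be split into two
candidates who are adjacent in every ranking, and that one can always add a
voter with any prescribed favourite. Letting each voter approve a top-initial
segment gives a rich domain. Hence, if the profiles have superquadratically many
different top-initial segments, then the OWA-based rule with harmonic weights
(Skowron, Faliszewski, and Lang 2016) is NP-hard for voter-specific binary
utilities consistent with such rankings. This argument does not cover Borda
scores.

\topic{Bullet Votes.}
Closure under bullet votes cannot be dropped from Theorem~\ref{thm:pav}. Fix
$s$, and consider profiles whose candidates can be partitioned into $s$ chains
under inclusion of their sets of supporters. This domain has the other closure
properties, and has growth $\Theta(m^s)$. A partition into chains can be found
in polynomial time, and some optimal committee takes the top candidates of each
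chain. So it suffices to compare at most $(k+1)^s$ committees.

\topic{The Constant Factor.}
No absolute constant can replace the $O(m^2)$ in Theorem~\ref{thm:ip}. Consider
the matrices whose rows become intervals after deleting at most $s$ columns and
permuting the rest. They can have $2^s\binom{m-s+1}2$ different rows. For fixed
$s$ and bounds given in unary, their integer programs are solvable in polynomial
time: try all choices of the exceptional columns and of their values, and use
total unimodularity for the remaining columns.

\topic{Small Domains.}
Quadratic growth is necessary for a rich domain to be tractable, but it is not
sufficient, as Proposition~\ref{prop:clique} shows. We do not classify the
domains below the barrier. In particular, we do not know whether
$O(m^{2-\varepsilon})$ in Theorem~\ref{thm:centred} can be improved to
$m^{1+o(1)}$.

\section{Conclusions}

Unless $\mathrm P=\mathrm{NP}$, a rich domain on which PAV is tractable offers
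the voters at most a constant factor more ballots than single-peakedness does,
and if it offers that many, it contains all centred single-peaked profiles. The
same quadratic barrier applies to integer programming over submatrix-closed
classes of binary matrices. It would be interesting to know whether it persists
for matrices with bounded integer entries, and whether tractability also forces
a quadratic bound on the number of different columns in terms of the number of
rows.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anstee, R.~P.; R\'onyai, L.; and Sali, A. 2002. Shattering news. \emph{Graphs
and Combinatorics} 18.

Avramidis, D.; Lassota, A.; Schmidt-Kraepelin, U.; and Vetta, A. 2026. Computing
Thiele rules on interval elections and their generalizations. arXiv:2605.03067.

Aziz, H.; Brill, M.; Conitzer, V.; Elkind, E.; Freeman, R.; and Walsh, T. 2017.
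Justified representation in approval-based committee voting. \emph{Social Choice
and Welfare} 48.

Aziz, H.; Gaspers, S.; Gudmundsson, J.; Mackenzie, S.; Mattei, N.; and Walsh, T.
2015. Computational aspects of multi-winner approval voting. In \emph{AAMAS}.

Betzler, N.; Slinko, A.; and Uhlmann, J. 2013. On the computation of fully
proportional representation. \emph{Journal of Artificial Intelligence Research}
47.

Dreier, J.; M\"ahlmann, N.; McCarty, R.; Pilipczuk, M.; and Toru\'nczyk, S.
2026. Neighborhood complexity and radius-1 merge-width in monadically dependent
graph classes. arXiv:2607.10941.

Dreier, J.; M\"ahlmann, N.; and Toru\'nczyk, S. 2024. Flip-breakability: A
combinatorial dichotomy for monadically dependent graph classes. In \emph{STOC}.

Elkind, E., and Lackner, M. 2015. Structure in dichotomous preferences. In
\emph{IJCAI}.

Godziszewski, M.~T.; Batko, P.; Skowron, P.; and Faliszewski, P. 2021. An
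analysis of approval-based committee rules for 2D-Euclidean elections. In
\emph{AAAI}.

Graham, R.~L.; Rothschild, B.~L.; and Spencer, J.~H. 1990. \emph{Ramsey Theory}.
Wiley, 2nd edition.

Haussler, D., and Welzl, E. 1987. $\varepsilon$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry} 2.

Heller, I. 1957. On linear systems with integral valued solutions. \emph{Pacific
Journal of Mathematics} 7.

Jiang, T., and Seiver, R. 2012. Tur\'an numbers of subdivided graphs. \emph{SIAM
Journal on Discrete Mathematics} 26(3):1238--1255.

K\H{o}v\'ari, T.; S\'os, V.~T.; and Tur\'an, P. 1954. On a problem of
K.~Zarankiewicz. \emph{Colloquium Mathematicum} 3.

Manurangsi, P., and Sornat, K. 2026. Polynomial-time algorithm for Thiele voting
rules with voter interval preferences. arXiv:2604.05953.

Paat, J.; Stallknecht, I.; Walsh, Z.; and Xu, L. 2022. On the column number and
forbidden submatrices for $\Delta$-modular matrices. arXiv:2212.03819.

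Peters, D. 2018. Single-peakedness and total unimodularity: New polynomial-time
algorithms for multi-winner elections. In \emph{AAAI}.

Peters, D., and Lackner, M. 2020. Preferences single-peaked on a circle.
\emph{Journal of Artificial Intelligence Research} 68.

Sauer, N. 1972. On the density of families of sets. \emph{Journal of
Combinatorial Theory, Series A} 13.

Shelah, S. 1972. A combinatorial problem; stability and order for models and
theories in infinitary languages. \emph{Pacific Journal of Mathematics} 41.

Skowron, P.; Faliszewski, P.; and Lang, J. 2016. Finding a collective set of
items: From proportional multirepresentation to group recommendation.
\emph{Artificial Intelligence} 241.

\endgroup
\end{document}
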